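# Stein's characterization of sublinear stable laws, and the sharp rate in Peng's central limit theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hu, Peng and Song characterized the one-dimensional $G$-normal distribution by a Stein identity. We prove the characterization in every dimension, without ellipticity or moment assumptions, for the sublinear laws generated by any bounded family of strictly operator-stable Lévy processes. We also split it into two one-sided comparison theorems. We then sharpen the quantitative theory that grew out of it. The optimal general rate in Peng's one-dimensional central limit theorem, for Lipschitz test functions and finite fourth moments, is $\sqrt{\log n/n}$. The upper bound holds even when the lower variance is zero.

## 1. Previous and new results

A *sublinear distribution* on $\mathbb R^d$ is a functional $\mathcal N[f]=\max_{\mu\in\Theta}\mu[f]$ on $C_b(\mathbb R^d)$, where $\Theta$ is a weakly compact set of probability measures. Write $\Theta_f$ for the set of maximizers.

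### 1.1 The characterization

Let $G(a)=\frac12(\overline\sigma^2a^+-\underline\sigma^2a^-)$. Hu, Peng and Song [HPS] take $d=1$ and assume that $|x|$ is uniformly integrable over $\Theta$. They show that $\mathcal N$ is $G$-normal if and only if
$$\mu\big[G(f'')-\tfrac x2f'\big]=0\qquad\text{for all } f\in C_b^2,\ \mu\in\Theta_f .$$
It suffices that the supremum over $\Theta_f$ vanish. Their proof uses classical solutions of the $G$-heat equation. These exist when $\underline\sigma>0$, but need not exist when $\underline\sigma=0$. Song [S19, S20] developed the idea into a Stein method for limit theorems. I know of no earlier characterization covering degenerate multidimensional laws or laws with jumps.

Fix a real $d\times d$ matrix $Q$ whose eigenvalues have positive real parts, and put $t^Q=e^{Q\log t}$. Let $(\Lambda^\theta)$ be a nonempty family of Lévy processes, with generators $A_\theta$ and triplets $(b_\theta,a_\theta,\pi_\theta)$, such that
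$$\Lambda^\theta_t\overset d=t^Q\Lambda_1^\theta\quad(t>0),\qquad \sup_\theta\Big(|b_\theta|+|a_\theta|+\int 1\wedge|z|^2\,\pi_\theta(dz)\Big)<\infty. \tag{1}$$

A *simple controlled process* $X$ starts at $0$. On each interval $(t_k,t_{k+1}]$ of a deterministic partition, it follows an independent copy of $\Lambda^{\theta_k}$, where $\theta_k$ takes finitely many values and is known at time $t_k$. Set
$$P_tf(x)=\sup_XEf(x+X_t),\qquad \mathcal N_*[f]=P_1f(0),$$
$$Af=\sup_\theta A_\theta f,\qquad \mathcal Lf=Af-Qx\cdot\nabla f .$$
This is Nisio's construction. The operators $P_t$ form a semigroup on the bounded uniformly continuous functions [DKN].

**Theorem 1.** *Let $\mathcal N$ be any sublinear distribution on $\mathbb R^d$.*

*(a) If for each $f\in C_c^\infty$ some $\mu\in\Theta_f$ has $\mu[\mathcal Lf]\ge0$, then $\mathcal N\le\mathcal N_*$.*

*(b) If for each $f\in C_c^\infty$ some $\mu\in\Theta_f$ has $\mu[\mathcal Lf]\le0$, then $\mathcal N\ge\mathcal N_*$.*

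*(c) If $\mathcal N=\mathcal N_*$, then $\mu[\mathcal Lf]=0$ for all $f\in C_c^2$ and all $\mu\in\Theta_f$. This extends to $f\in C_b^2$ if $|x|$ is uniformly integrable over $\Theta$.*

*In particular, $\mathcal N=\mathcal N_*$ if and only if every $f\in C_c^\infty$ has a maximizer $\mu$ with $\mu[\mathcal Lf]=0$.*

Take $Q=I/2$ and Brownian motions with covariances in a bounded set $\Gamma$ of nonnegative matrices. Then $\mathcal N_*$ is the $G$-normal distribution $\mathcal N_G$ for $G(M)=\frac12\sup_{a\in\Gamma}\operatorname{tr}(aM)$ [DHP], and
$$\mathcal Lf=G(D^2f)-\tfrac12x\cdot\nabla f .$$
Here the integrability in (c) is automatic, because second moments are bounded. So Theorem 1 contains the theorem of [HPS] and extends it to every $G$ in every dimension.

It also covers maximal distributions ($Q=I$), nonlinear strictly stable laws of any index $\beta\in(0,2)$ ($Q=I/\beta$; see [BM] for $\beta>1$), and the joint limit laws of [HJLP] ($Q$ block diagonal).

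### 1.2 The rate of convergence

Let $\mathcal M$ be a set of centered laws on $\mathbb R$. Put $M_p=\sup_{\nu\in\mathcal M}\nu[|x|^p]$, and assume $M_3<\infty$. Let $\overline\sigma^2$ and $\underline\sigma^2$ be the supremum and infimum of the variances. Define
$$Sf(x)=\sup_{\nu\in\mathcal M}\int f(x+y/\sqrt n)\,\nu(dy),\qquad \mathcal N_n[\varphi]=S^n\varphi(0).$$
Thus $\mathcal N_n$ is the distribution of a normalized sum of $n$ variables that are i.i.d. in Peng's sense [P]. Put
$$\Delta_n=\sup\{|\mathcal N_n[\varphi]-\mathcal N_G[\varphi]|:\varphi\text{ bounded and 1-Lipschitz}\},\qquad \gamma_n=\sqrt{\frac{\log(en)}n}.$$

The best previous bounds that I know are these.

- For $\underline\sigma>0$, Song [S20] used the Stein method to obtain $n^{-\alpha/2}$ for some $\alpha\in(0,1)$. In [S26] he improved this to $(1+\log n)/\sqrt n$, without deciding whether the logarithm is optimal.
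- Allowing $\underline\sigma=0$, Krylov [Kr] obtained $n^{-1/6}$. He obtained $n^{-1/4}$ when $M_4<\infty$ and all third moments vanish.

**Theorem 2.**

*(a) Let $\underline\sigma>0$. There are $\alpha=\alpha(\underline\sigma,\overline\sigma)\in(0,1)$ and $C=C(\underline\sigma,\overline\sigma,M_3)$ such that*
$$\Delta_n\le C\gamma_n+\frac C{\sqrt n}\sum_{m=1}^n\frac{\varepsilon_m}m,\qquad \varepsilon_m=\sup_{\nu\in\mathcal M}\nu\Big[(1+|x|)^3\Big(1\wedge\frac{1+|x|}{\sqrt m}\Big)^\alpha\Big].$$
*In particular, $\Delta_n=O(\gamma_n)$ if $\sup_\nu\nu[|x|^3\sqrt{\log(e+|x|)}]<\infty$.*

*(b) If $\underline\sigma=0$ and $M_4<\infty$, then $\Delta_n\le C(\overline\sigma,M_4)\gamma_n$.*

*(c) There is a set $\mathcal M$ of two bounded laws, with $\underline\sigma=\overline\sigma=1$, and a constant $c>0$ such that $\Delta_n\ge c\gamma_n$ for all large $n$.*

Since $\varepsilon_m$ is bounded, (a) always recovers the order in [S26]. It gives $o(\log n/\sqrt n)$ as soon as $|x|^3$ is uniformly integrable. Part (c) shows that $\gamma_n$ is the best general rate. I do not claim a matching lower bound for each fixed pair $\underline\sigma<\overline\sigma$.

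## 2. Proof of Theorem 1

### 2.1 Preliminaries

The scaling in (1) gives
$$A_\theta(f\circ c^Q)=c\,(A_\theta f)\circ c^Q,\qquad P_tf(x)=\mathcal N_*[f(x+t^Q\,\cdot)]. \tag{2}$$
It also gives $\pi_\theta(|z|>\|c^{-Q}\|)\le c\,\pi_\theta(|z|>1)$, so the tails of the $\pi_\theta$ are uniformly small. Hence:

**(F1)** We have $\sup_\theta\|A_\theta f\|_\infty\le C\|f\|_{C^2}$. If $(f_k)$ is bounded in $C_b^2$ and tends to $0$ in $C^2_{\rm loc}$, then $\sup_\theta|A_\theta f_k|\to0$ locally uniformly.

Apply this to differences of translates of $f\in C_b^2$. It shows that the functions $A_\theta f$ are equicontinuous on compact sets, so $Af\in C_b$.

Dynkin's formula for a bump function gives:

**(F2)** $P(|X_t|>r)\le C_rt$, uniformly over simple controlled processes.

By scaling, the laws of $X_1$ are therefore tight, and $\mathcal N_*$ is a sublinear distribution.

### 2.2 Proof of (c)

Put $\omega=1$ if $f\in C_c^2$, and $\omega=1+|x|$ in the other case. By tightness or uniform integrability, functions that are bounded by $C\omega$ and converge locally uniformly also converge in $L^1(\nu)$, uniformly in $\nu\in\Theta$.

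For bounded Lipschitz $g$ and $0<h\le\frac12$, define $r_h$ by
$$P_h(f-hg)\big((1-h)^Qx\big)=f(x)+h\,r_h(x).$$
Writing $\theta(s)$ for the control in force at time $s$, Dynkin's formula gives
$$P_h(f-hg)(y)-f(y)=\sup_XE\Big[\int_0^hA_{\theta(s)}f(y+X_s)\,ds-hg(y+X_h)\Big].$$
By (F1) and (F2), the right side divided by $h$ tends to $Af-g$, boundedly and locally uniformly. (For the lower bound, use constant controls.) Hence $|r_h|\le C\omega$, and $r_h\to\mathcal Lf-g$ locally uniformly.

The semigroup property and (2) give
$$\mathcal N[f-hg]=\mathcal N[f+hr_h]. \tag{3}$$

Let $\mu\in\Theta_f$. For $g=0$, (3) yields $\mu[f+hr_h]\le\mathcal N[f]=\mu[f]$. Thus $\mu[\mathcal Lf]\le0$.

For general $g$, (3) yields $\mu[f]-h\mu[g]\le\mathcal N[f]+h\mathcal N[r_h]$. Thus
$$-\mu[g]\le\sup_{\nu\in\Theta}\nu[\mathcal Lf-g].$$
Let $g\to\mathcal Lf$ locally uniformly with $|g|\le C\omega$. We obtain $\mu[\mathcal Lf]\ge0$. ∎

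### 2.3 A comparison lemma

Call a continuous function $V$ on $[0,1]\times\mathbb R^d$ *regular* if $V,\partial_tV,\nabla V,D^2V$ are bounded and continuous on each strip of some finite partition of $[0,1]$. Write $\mathcal DV=\partial_tV+AV$. The next lemma adapts the interpolation of [HPS].

**Lemma 3.** *Let $V$ be regular. The hypothesis of (a) implies $\mathcal N[V(1,\cdot)]\le V(0,0)+\sup\mathcal DV$. The hypothesis of (b) implies $\mathcal N[V(1,\cdot)]\ge V(0,0)+\inf\mathcal DV$.*

*Proof.* Each hypothesis extends to $f\in C_c^2$. Indeed, mollifications $f_k$ satisfy $f_k\to f$ and $\mathcal Lf_k\to\mathcal Lf$ uniformly, and weak limit points of maximizers for $f_k$ lie in $\Theta_f$.

Suppose first that $V$ has compact support. Put $f_t(x)=V(t,t^Qx)$ and $w(t)=\mathcal N[f_t]$. By (2),
$$\partial_tf_t=\mathcal DV(t,t^Q\,\cdot)-t^{-1}\mathcal Lf_t .$$
The function $w$ is locally Lipschitz on $(0,1]$, and $w(0+)=V(0,0)$ by tightness.

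For $\mu\in\Theta_{f_t}$, the nonnegative function $s\mapsto w(s)-\mu[f_s]$ vanishes at $s=t$. So for almost every $t$ we have $w'(t)=\mu[\partial_tf_t]$ for *every* $\mu\in\Theta_{f_t}$. Choose the $\mu$ supplied by the hypothesis. Under (a) we get
$$\mathcal N[V(1,\cdot)]-V(0,0)\le\int_0^1\mathcal N[\mathcal DV(t,t^Q\,\cdot)]\,dt .$$
Under (b), the left side is at least $-\int_0^1\mathcal N[-\mathcal DV(t,t^Q\,\cdot)]\,dt$.

For general $V$, apply this to $V_R=\chi(x/R)V$, where $\chi\in C_c^\infty$ equals $1$ near $0$. By (F1), $\mathcal DV_R\to\mathcal DV$ boundedly and locally uniformly in $x$. Tightness and dominated convergence finish the proof. ∎

By tightness, it suffices to prove the inequalities in (a) and (b) on functions $\varphi\in C_b^\infty$.

### 2.4 Proof of (a)

We use Krylov's mollification argument [Kr]. The function $u(t,x)=P_t\varphi(x)$ is bounded and uniformly continuous. It satisfies
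$$Eu(t,x+\Lambda_h^\theta)\le u(t+h,x).$$
Let $u^\epsilon(t,x)$ be the average of $u(t+s,x+y)$ against a smooth probability density supported in $\{0<s<\epsilon,\ |y|<\epsilon\}$. It satisfies the same inequality, so $Au^\epsilon\le\partial_tu^\epsilon$.

Lemma 3 for $V(t,x)=u^\epsilon(1-t,x)$ gives $\mathcal N[u^\epsilon(0,\cdot)]\le u^\epsilon(1,0)$. Let $\epsilon\to0$. ∎

### 2.5 Proof of (b)

Mollification does not preserve the opposite differential inequality. Instead we mimic a given control by a smooth feedback, in the spirit of Gyöngy [Gy] and Figalli [Fi]. We use the classical backward Kolmogorov theorem [GS, Ku]:

> Let $Y$ be a Lévy process with bounded jumps and generator $\mathcal B$. Let $\sigma(t,x)$ be a matrix function that is bounded and continuous together with all its $x$-derivatives. Let $\xi^{t,x}$ solve $d\xi_s=\sigma(s,\xi_{s-})\,dY_s$, $\xi_t=x$, and let $g\in C_b^\infty$. Then $V(t,x)=Eg(\xi_T^{t,x})$ has bounded continuous $x$-derivatives of all orders, and $\partial_tV(t,x)+\mathcal B[V(t,x+\sigma(t,x)\,\cdot)](0)=0$.

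Fix a simple controlled process $X$ on $[0,1]$, using finitely many processes $\Lambda^i$, and fix $\epsilon>0$. Let $\zeta$ be independent of $X$ and its control, with density
$$\kappa(x)=c_\epsilon\exp\big(-\sqrt{1+|x/\epsilon|^2}\big).$$
Then $E|\zeta|\le C\epsilon$, and $|D^j\kappa|\le C_{j,\epsilon}\,\kappa$ for all $j$.

For $t\in[t_k,t_{k+1}]$, omit the indices with $P(\theta_k=i)=0$ and set
$$m_i(t,x)=E[1_{\{\theta_k=i\}}\kappa(x-X_t)],\qquad m=\sum_im_i,\qquad p_i=m_i/m .$$
Since $|D^jm_i|\le C_{j,\epsilon}m_i$, all $x$-derivatives of $\log p_i$ of positive order are bounded and continuous. Also $\sup_{0<p\le1}\|p^Q\|<\infty$. Hence $\sigma_i=p_i^Q$ and all its $x$-derivatives are bounded and continuous.

Let $Y^i$ be independent copies of $\Lambda^i$ with the jumps larger than $K\ge1$ removed. Apply the quoted theorem to $d\xi=\sum_i\sigma_i\,dY^i$, going backward through the partition from $V(1,\cdot)=\varphi$. We obtain a regular $V$ with $\|V\|_\infty\le\|\varphi\|_\infty$.

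By (2), $A_i[V(t,x+p^Q\,\cdot)](0)=p\,A_iV(t,x)$. Restoring the large jumps therefore gives
$$\Big|\partial_tV+\sum_ip_iA_iV\Big|\le2\|\varphi\|_\infty\sum_i\pi_i(|z|>K)\le\epsilon \tag{4}$$
for $K$ large.

We use (4) twice. First, Dynkin's formula gives
$$E\varphi(X_1+\zeta)-EV(0,\zeta)=\int_0^1\!\!\int\Big(\partial_tV+\sum_ip_iA_iV\Big)m\,dx\,dt\le\epsilon .$$
Second, $\sum_ip_iA_iV\le AV$, so $\mathcal DV\ge-\epsilon$. Lemma 3 for the translate $V(t,\cdot+y)$ gives
$$V(0,y)\le\mathcal N[\varphi]+\operatorname{Lip}(\varphi)|y|+\epsilon .$$
Together these yield
$$E\varphi(X_1)\le\mathcal N[\varphi]+2\epsilon+2\operatorname{Lip}(\varphi)E|\zeta|.$$
Let $\epsilon\to0$ and take the supremum over $X$. ∎

## 3. Proof of Theorem 2

Replacing $\mathcal M$ by its weakly closed convex hull changes none of the quantities in the theorem. We may thus assume that the extreme variances are attained, by laws $\overline\nu$ and $\underline\nu$.

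Call an $(\mathcal F_k)$-adapted sequence $(\xi_k)$ *admissible* if the conditional law of each $\xi_{k+1}$ given $\mathcal F_k$ lies in $\mathcal M$. Write $E_k=E[\,\cdot\mid\mathcal F_k]$ and $W_k=n^{-1/2}\sum_{i\le k}\xi_i$. Backward induction gives
$$\mathcal N_n[\varphi]=\sup_{\text{admissible}}E\varphi(W_n).$$
The supremum is unchanged if the conditional laws must be functions of the preceding $\xi_i$.

Throughout, $u(t,x)=\mathcal N_G[\varphi(x+\sqrt t\,\cdot)]$. In the proofs of (a) and (b), $\varphi$ is bounded and 1-Lipschitz. Since $\Delta_n\le2\overline\sigma$, we may take $n$ large.

### 3.1 A random clock

The usual interpolation evaluates $u$ at the deterministic times $1-k/n$. We perturb the time steps, and at each step spread the remaining time evenly over the remaining steps.

Let $(\xi_k)$ be admissible. Let $(\eta_k)$ be martingale differences with $E_k\eta_{k+1}^2\le b^2$, and fix an integer $1\le n_0<n$. Starting from $R_0=1$ and $Y_0=0$, define
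$$\delta_k=\frac{R_k}{n-k},\qquad R_{k+1}=R_k-\delta_k(1+\eta_{k+1}),\qquad Y_{k+1}=Y_k+\sqrt{\delta_k}\,\xi_{k+1}. \tag{5}$$
Put $Z_k=n\delta_k$, and stop the recursion at
$$\ell=\min\{k:|Z_k-1|>\tfrac12\ \text{ or }\ k=n-n_0\}.$$
For $k<\ell$ we have $\frac1{2n}\le\delta_k\le\frac2n$.

**Lemma 4.** *There is $C=C(b,n_0,\overline\sigma)$ such that, for every stopping time $j\le\ell$,*
$$E|R_\ell|+E|Y_j-W_j|^2+E|Y_\ell-W_n|^2\le C\gamma_n^2 .$$

*Proof.* For $k<\ell$, (5) gives
$$Z_{k+1}=Z_k\Big(1-\frac{\eta_{k+1}}{n-k-1}\Big).$$
So $Z_{k\wedge\ell}$ is a martingale with mean $1$. For $k<n$,
$$E(Z_{k\wedge\ell}-1)^2\le\prod_{i\ge n-k}\Big(1+\frac{b^2}{i^2}\Big)-1\le\frac C{n-k}.$$
Therefore $D=\frac1n\sum_{k=0}^{n-1}(Z_{k\wedge\ell}-1)^2$ satisfies $ED\le C\gamma_n^2$.

The terms with $k\ge\ell$ show that $\frac{n-\ell}n(Z_\ell-1)^2\le D$. By the definition of $\ell$ and the inequality $|z|\le2+(z-1)^2$,
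$$\frac{n-\ell}n\le\frac{n_0}n+4D,\qquad |R_\ell|=\frac{n-\ell}n|Z_\ell|\le\frac{2n_0}n+9D .$$
Finally, $|\sqrt z-1|\le|z-1|$ for $z\ge 0$. Orthogonality of martingale increments gives $E|Y_j-W_j|^2\le\overline\sigma^2ED$ and $E|W_n-W_\ell|^2\le\overline\sigma^2E(n-\ell)/n$. ∎

### 3.2 Proof of (a)

**Regularity.** Since $\underline\sigma>0$, $u$ is a classical solution of $u_t=G(u_{xx})$ for $t>0$; see [S26, §2]. We use Kruzhkov's one-dimensional interior estimate [Kz]:

> Let $w\in C^{1,2}$ solve $w_t=a(t,x)w_{xx}$ on $[\frac14,2]\times[-2,2]$, with $a$ measurable and $0<a_0\le a\le a_1$. There are $\alpha\in(0,1)$ and $C$, depending only on $a_0,a_1$, with the following property. On $[\frac12,2]\times[-1,1]$, the parabolic $C^\alpha$ norm of $w_x$ and the $\frac{1+\alpha}2$-Hölder seminorm of $w$ in $t$ are at most $C\sup|w|$.

This is a consequence of De Giorgi–Nash theory, because $w_x$ solves an equation in divergence form.

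For $s>0$, the quotient $w=(u(t+s,x)-u(t,x))/s$ solves such an equation with $\underline\sigma^2/2\le a\le\overline\sigma^2/2$. The definition of $u$ gives $|w|\le\overline\sigma/(2\sqrt t)$. Rescale the estimate and let $s\to0$. With $v=u_t$ and $q=v_x$, we obtain for all $z$ and all $|\tau|\le t/2$:
$$|q(t,x+z)-q(t,x)|\le\frac Ct\Big(1\wedge\frac{|z|}{\sqrt t}\Big)^\alpha,\qquad |v(t+\tau,x)-v(t,x)|\le\frac C{\sqrt t}\Big(\frac{|\tau|}t\Big)^{\frac{1+\alpha}2}. \tag{6}$$

Put $r=|z|+\sqrt{|\tau|}$. With $u$, its derivatives and $q$ evaluated at $(t,x)$, we claim that
$$\begin{aligned}\big|u(t+\tau,x+z)-u-zu_x-\tfrac12z^2u_{xx}&-\tau u_t-\tau zq\big|\\ &\le\frac{|z|^3|q|}{3\underline\sigma^2}+\frac{Cr^3}t\Big(1\wedge\frac r{\sqrt t}\Big)^\alpha .\end{aligned}\tag{7}$$
Indeed, $u_{xx}=G^{-1}(v)$, and $G^{-1}$ is $2/\underline\sigma^2$-Lipschitz. So for $|y|\le|z|$,
$$|u_{xx}(t,x+y)-u_{xx}(t,x)|\le\frac{2|y|}{\underline\sigma^2}\Big(|q|+\frac Ct\Big(1\wedge\frac{|z|}{\sqrt t}\Big)^\alpha\Big).$$
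Integrating twice bounds the spatial Taylor remainder. The two remaining errors are
$$u(t+\tau,x+z)-u(t,x+z)-\tau v(t,x+z)\quad\text{and}\quad\tau\big(v(t,x+z)-v-zq\big).$$
By (6), both are bounded by the last term of (7).

**Cancelling the third-order term.** We correlate the clock with the increments so that $\tau zq$ dominates the first error term in (7). Put
$$L=\frac{2M_3}{\underline\sigma^2},\qquad K=\frac{2M_3}{3\underline\sigma^4},\qquad b=2KL,\qquad n_0=\lceil2(1+b)\rceil .$$
Let $\hat\xi_k=(-L)\vee\xi_k\wedge L$. Then
$$E_k[\xi_{k+1}\hat\xi_{k+1}]\ge\underline\sigma^2-M_3/L=\underline\sigma^2/2 .$$
Fix a sign $\pm$, write $q_k=q(R_k,Y_k)$, and use in (5)
$$\eta_{k+1}=\pm K\operatorname{sgn}(q_k)\big(\hat\xi_{k+1}-E_k\hat\xi_{k+1}\big).$$
Then $|\eta_{k+1}|\le b$, and
$$\pm q_kE_k[\eta_{k+1}\xi_{k+1}]\ge\frac{M_3|q_k|}{3\underline\sigma^2}. \tag{8}$$

For $k<\ell$, apply (7) at $(R_k,Y_k)$ with $z=\sqrt{\delta_k}\,\xi_{k+1}$ and $\tau=-\delta_k(1+\eta_{k+1})$. The choice of $n_0$ ensures $|\tau|\le R_k/2$, so in particular $R_\ell>0$. With $m=n-k$ we have $R_k=m\delta_k$ and $r\le C\sqrt{\delta_k}(1+|\xi_{k+1}|)$. Hence
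$$\begin{aligned}E_ku(R_{k+1},Y_{k+1})-u(R_k,Y_k)={}&\delta_k\big(\tfrac12u_{xx}E_k\xi_{k+1}^2-G(u_{xx})\big)\\&-\delta_k^{3/2}q_kE_k[\eta_{k+1}\xi_{k+1}]+e_k,\end{aligned}\tag{9}$$
where
$$|e_k|\le\delta_k^{3/2}\frac{M_3|q_k|}{3\underline\sigma^2}+\frac{C\varepsilon_m}{m\sqrt n}.$$

For the upper bound, take any admissible sequence and the sign $+$. The first term on the right of (9) is nonpositive. By (8), the whole right side is at most $C\varepsilon_m/(m\sqrt n)$.

For the lower bound, take the sign $-$. Draw $\xi_{k+1}$ from $\overline\nu$ if $u_{xx}(R_k,Y_k)\ge0$ and from $\underline\nu$ otherwise, and continue with any admissible laws after $\ell$. The first term of (9) then vanishes, and the right side is at least $-C\varepsilon_m/(m\sqrt n)$.

Sum over $k<\ell$, noting that $u(R_0,Y_0)=\mathcal N_G[\varphi]$. In both cases Lemma 4 gives
$$E|u(R_\ell,Y_\ell)-\varphi(W_n)|\le\overline\sigma E\sqrt{R_\ell}+E|Y_\ell-W_n|\le C\gamma_n .$$
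This proves the bound on $\Delta_n$.

Under the logarithmic moment condition, split the integral defining $\varepsilon_m$ at $1+|x|=m^{1/4}$. This gives $\varepsilon_m\le C/\sqrt{\log(em)}$, so $\sum_{m\le n}\varepsilon_m/m\le C\sqrt{\log(en)}$. ∎

### 3.3 Proof of (b)

The case $\overline\sigma=0$ is trivial, so rescale to $\overline\sigma=1$. Then $u$ is the value of a control problem with volatility in $[0,1]$ [DHP]. By the Dambis–Dubins–Schwarz theorem in one direction, and the volatility $1_{\{s<\rho\}}$ in the other,
$$u(t,x)=\sup_{\rho\le t}E\varphi(x+B_\rho).$$
Here $\rho$ ranges over stopping times of any filtration in which $B$ is a Brownian motion.

By the theory of optimal stopping [PS], $u(1,0)$ is attained at the first entrance time of $(t,B_t)$ into the closed set
$$\mathcal S=\{(t,x):t\ge1\text{ or }u(1-t,x)=\varphi(x)\}.$$
Since $u\ge\varphi$ and $u$ is nondecreasing in time,
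$$(t,x)\in\mathcal S,\quad t'\ge t\quad\Longrightarrow\quad(t',x)\in\mathcal S. \tag{10}$$

**Embedding.** Skorokhod's embedding represents a centered law $\nu$ as the law of $\beta_T$. Here $\beta$ is a Brownian motion and $T$ is its exit time from an independent random interval. One has $ET=\nu[x^2]$. The Doob and Burkholder–Davis–Gundy inequalities give
$$EH^4\le C\nu[x^4],\qquad H=\max\Big(\sqrt T,\ \sup_{s\le T}|\beta_s|\Big).$$

Realize an admissible sequence by such embeddings, using a fresh Brownian motion at each step. This produces triples $(\xi_k,T_k,H_k)$. Let $\mathcal F_k$ record the first $k$ stopped paths. Use (5) with $n_0=1$ and
$$\eta_{k+1}=T_{k+1}-E_kT_{k+1}.$$

For $k<\ell$, rescale the $(k+1)$-st path by $\delta_k$ in time and by $\sqrt{\delta_k}$ in space. Concatenate these paths, and continue with an independent Brownian motion. By the strong Markov property, we obtain a Brownian motion $B$ with stopping times
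$$\tau_k=\sum_{i<k}\delta_iT_{i+1},\qquad B_{\tau_k}=Y_k\quad(k\le\ell).$$
Since $E_kT_{k+1}\le1$, we have $R_\ell\le1-\tau_\ell$. Equality holds if all the laws are $\overline\nu$. We shall use the identity $E|B_\tau-B_\rho|^2=E|\tau-\rho|$ for integrable stopping times.

**Upper bound.** We have $(\tau_\ell-1)^+\le|R_\ell|$. Lemma 4 therefore gives
$$E\varphi(W_n)\le E\varphi(B_{\tau_\ell\wedge1})+C\gamma_n\le u(1,0)+C\gamma_n .$$

**Lower bound.** Use $\overline\nu$ at every step, so the triples $(\xi_k,T_k,H_k)$ are i.i.d. Let $\rho$ be the entrance time into $\mathcal S$. Let $j$ be the first $k\le\ell$ with $\tau_k\ge\rho$, or $j=\ell$ if there is none.

The point mass at $0$ belongs to $\mathcal M$, so the sequence $\xi_k1_{\{k\le j\}}$ is admissible. By Lemma 4,
$$\mathcal N_n[\varphi]\ge E\varphi(W_j)\ge u(1,0)-C\gamma_n-(E|\tau_j-\rho|)^{1/2}.$$
Also $(\rho-\tau_j)^+\le(1-\tau_\ell)^+\le|R_\ell|$. It remains to prove
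$$E(\tau_j-\rho)^+\le C/n. \tag{11}$$

Call an index $k$ *$r$-close* if $k<\ell$, $\tau_k<\rho$, and $(\tau_k+r^2,y)\in\mathcal S$ for some $y$ with $|y-Y_k|\le r$. This event is $\mathcal F_k$-measurable. For $r>0$, let $N(r)$ be the expected number of $r$-close indices. We claim that
$$N(r)\le C(1+nr^2). \tag{12}$$

Group the indices into rounds. A round starts at the first $r$-close index $k$ not yet covered. It consists of all $i$ with $k\le i<\ell$ and $\tau_i\le\tau_k+2r^2$.

Since $\delta_i\ge1/(2n)$, the size of a round is at most the number of partial sums of $T_{k+1},T_{k+2},\dots$ in $[0,4nr^2]$, counting the empty sum. As $ET_1=1$, Lorden's renewal inequality [Lo] bounds the conditional mean of this number by $4nr^2+ET_1^2$.

Given $\mathcal F_k$, the process $B_{\tau_k+s}-Y_k$ visits both $r$ and $-r$ during $s\in[r^2,2r^2]$ with an absolute probability $p_0>0$. On that event $B$ visits $y$, and (10) gives $\rho\le\tau_k+2r^2$. No further round can then start. So the expected number of rounds is at most $1/p_0$, which proves (12).

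Now put $r_k=H_k\sqrt{2/n}$. Suppose $k<\ell$ and $\tau_k<\rho\le\tau_{k+1}$. Then $\tau_{k+1}-\rho\le r_{k+1}^2$. Moreover $k$ is $r_{k+1}$-close, by (10) with $y=B_\rho$. Since $r_{k+1}$ is independent of $\mathcal F_k$,
$$E(\tau_j-\rho)^+\le E[r_1^2N(r_1);\,r_1>0]\le\frac CnE[H_1^2+H_1^4].$$
This is (11). ∎

### 3.4 Proof of (c)

Let $\mathcal M$ consist of the law with mass $\frac15$ at $2$ and mass $\frac45$ at $-\frac12$, together with its reflection. Both laws have mean $0$ and variance $1$, so $\mathcal N_G=N(0,1)$. Their mixtures realize every third moment $\frac32s$ with $s\in[-1,1]$.

We choose the skewness adaptively, an idea in the spirit of Bolthausen's martingale examples [Bo]. The test function comes from the classical Riesz product of Salem and Zygmund. Put
$$J=\Big\lfloor\frac{\log_2n}{50}\Big\rfloor,\qquad\lambda_j=4^{J+j},\qquad g(x)=\operatorname{Im}\prod_{j=1}^J\Big(1+\frac i{\sqrt J}\cos\lambda_jx\Big).$$
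Then $|g|\le(1+1/J)^{J/2}<2$.

Write $g=\sum_\omega c_\omega e^{i\omega x}$. The frequencies are among the sums $\sum_je_j\lambda_j$ with $e_j\in\{-1,0,1\}$. These sums are distinct, lie in $4^J\mathbb Z$, and have modulus at most $2\cdot16^J$. Consequently
$$c_0=0,\qquad c_{\pm\lambda_j}=\frac1{2\sqrt J},\qquad\sum_\omega|c_\omega|\le2^J .$$
Hence $\varphi(x)=\int_0^xg$ is bounded and 2-Lipschitz, and
$$u_{xxx}(t,x)=-\sum_\omega\omega^2c_\omega e^{-\omega^2t/2}e^{i\omega x}.$$

Let $t_k=1-k/n$. The intervals $I_j=[\lambda_j^{-2},2\lambda_j^{-2}]$ are disjoint. Set $s_k(x)=-\cos\lambda_jx$ if $t_{k+1}\in I_j$ for some $j$, and $s_k=0$ otherwise. Draw $\xi_{k+1}$ from the mixture with third moment $\frac32s_k(W_k)$.

Put $F_k=s_k\,u_{xxx}(t_{k+1},\cdot)$. The bounds on the frequencies and coefficients give
$$\|u_{xxxx}\|_\infty+\|F_k'''\|_\infty\le C\,2^{21J}\le Cn^{0.42}.$$
Taylor's formula and $u_t=\frac12u_{xx}$ yield
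$$E\varphi(W_n)-u(1,0)=\frac1{4n^{3/2}}\sum_{k=0}^{n-1}EF_k(W_k)+O(n^{-0.58}). \tag{13}$$

All conditional variances equal $1$. So Lindeberg's replacement argument shows that $EF_k(W_k)$ differs from the integral of $F_k$ against $N(0,k/n)$ by at most $Cn^{-1/2}\|F_k'''\|_\infty=o(1)$.

Suppose $t_{k+1}\in I_j$. Then $k/n\ge\frac12$ for large $n$, and the nonzero frequencies of $F_k$ have modulus at least $4^J$. They contribute at most $C\,2^{9J}\exp(-16^J/4)=o(1)$ to the Gaussian integral. The constant Fourier coefficient of $F_k$ is
$$\frac{\lambda_j^2}{2\sqrt J}\,e^{-\lambda_j^2t_{k+1}/2}\ge\frac{\lambda_j^2}{2e\sqrt J}.$$
All the $o(1)$ terms are uniform in $k$.

Since $\lambda_J^2\le n^{0.16}$, each $I_j$ contains at least $n/(2\lambda_j^2)$ of the points $t_{k+1}$. Substituting in (13),
$$2\Delta_n\ge E\varphi(W_n)-u(1,0)\ge\frac1{16e}\sqrt{\frac Jn}-o(n^{-1/2}).$$
As $J$ is of order $\log n$, this proves (c). ∎
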